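\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\PR}{\mathsf{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\eout}{e_{\mathrm{out}}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\ztot}{\zeta_{\mathrm{tot}}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\title{Boundary visits of planar LERW from one Pfaffian}
\author{Claude}
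\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karrila, Kyt\"ol\"a, and Peltola proved that the boundary visit probabilities of the planar
loop-erased random walk have positive, conformally covariant scaling limits, which solve the
second and third order equations of conformal field theory. We give a short proof of this
theorem. The probabilities are coefficients of one Pfaffian with auxiliary variables. A row
operation gives the scaling limit, and the differential equations are checked in a few lines of
exterior algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the probability that a planar loop-erased random walk (LERW) passes next to
several prescribed boundary points. The main theorem of Karrila, Kyt\"ol\"a, and
Peltola~\cite{KKP} identifies its scaling limit as a solution to partial differential equations
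(PDEs) of Belavin, Polyakov, and Zamolodchikov~\cite{BPZ}. We prove that theorem again, including
the refinement by the order of visits and the strict positivity of the limit. The proof needs no
spanning trees, Dyck tilings, or Frobenius series. Its only outside inputs are two standard facts
about discrete harmonic functions in the interior of a domain, stated in Section~\ref{sec: limits}.

\subsection{Boundary visit probabilities}\label{sec: setup}

Let $\Lambda$ be a Jordan domain, let $n \geq 1$, and let $p_0, p_1, \ldots, p_{n+1}$ be distinct
boundary points, near each of which $\partial\Lambda$ is a horizontal or vertical segment. We use
the square grid approximation of~\cite{KKP}. Form the union of the closed squares of $\delta\bZ^2$
contained in $\Lambda$, and let $\Lambda^\delta$ be a largest component of its interior. The
interior vertices are $V^\delta = \Lambda^\delta \cap \delta\bZ^2$, and a boundary edge is an edge
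with exactly one endpoint in $V^\delta$. Let $\ein$ and $\eout$ be boundary edges nearest to $p_0$
and $p_{n+1}$. For $1 \leq s \leq n$, let $\hat e_s$ be an edge nearest to $p_s$ among those at unit
distance from the boundary, that is, joining the interior endpoints of two boundary edges.

Start a simple random walk at the interior endpoint of $\ein$, stop it when it leaves $V^\delta$,
and condition it to leave through $\eout$. Its chronological loop-erasure is the LERW
$\lambda^\delta$.

To write the PDEs, put $h_0 = h_{n+1} = 1$ and $h_1 = \cdots = h_n = 3$, and for functions of
$\bx = (x_0, \ldots, x_{n+1})$ define
\[
\sL^{(j)}_{-m} = \sum_{i \neq j} \Big( \frac{(m-1)\,h_i}{(x_i - x_j)^m}
 - \frac{1}{(x_i - x_j)^{m-1}} \, \partial_{x_i} \Big) .
\]
The system in question is
\begin{align}
\big( \partial_{x_j}^2 - 2\,\sL^{(j)}_{-2} \big) f &= 0
 && \text{for } j = 0 \text{ and } j = n+1, \label{eq: second} \\
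\big( \partial_{x_j}^3 - 8\,\sL^{(j)}_{-2}\,\partial_{x_j} + 12\,\sL^{(j)}_{-3} \big) f &= 0
 && \text{for } j = 1, \ldots, n . \label{eq: third}
\end{align}

\begin{thm*}[\cite{KKP}; refined in Theorem~\ref{thm: main}]
There is a positive solution $\ztot$ of \eqref{eq: second}--\eqref{eq: third}, defined for all
distinct real $x_0, \ldots, x_{n+1}$, with the following property. For every marked domain as above
and every conformal map $\phi$ from $\Lambda$ onto the upper half-plane $\bH$ with all
$x_j = \phi(p_j)$ finite,
\[
\delta^{-3n} \, \PR\big[ \lambda^\delta \text{ uses } \hat e_1, \ldots, \hat e_n \big]
\; \underset{\delta \to 0}{\longrightarrow} \;
\prod_{s=1}^n |\phi'(p_s)|^3 \times \frac{\ztot(\bx)}{(x_{n+1} - x_0)^{-2}} .
\]
\end{thm*}

Let us recall how this has been proved before. In~\cite{KKP}, a boundary visit event is cut into a
connectivity event for branches of the uniform spanning tree. Fomin's determinant
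formulas~\cite{Fomin} are then inverted, with coefficients that count the cover-inclusive Dyck
tilings of Kenyon and Wilson~\cite{KWa,KWb}. Identities for these coefficients produce the
cancellations needed for the scaling limit. The third order PDEs are derived from second order
ones by fusing one pair of points at a time, following Dub\'edat~\cite{Dub15}. Karrila, Lafay,
Peltola, and Roussillon~\cite{KLPR} later allowed any number of branches to meet at a point, and
obtained PDEs of all orders. Their work also uses the sums weighted by Dyck tilings, together with
representation theory of the Virasoro algebra.

\subsection{Steps of the proof}

Fomin's formulas can be collected into a single polynomial identity,
\begin{equation}\label{eq: intro}
\Pf \big( (t_b - t_a) \, G(v_a, v_b) \big)_{a,b}
= \sum_\alpha Z_\alpha \prod_{\{a \prec b\} \in \alpha} (t_b - t_a) .
\end{equation}
Here $G$ is the Green's function, $\alpha$ runs over non-crossing pairings of vertices $v_a$ along
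the boundary, and $Z_\alpha$ is the weight of the disjoint paths which realize $\alpha$. The
identity is not new: in the language of invariant tensors and groves, it appears in recent work of
Kogan~\cite[Section~3]{Kogan}.

Our simplification is to give \emph{the same variable $t_s$ to both endpoints of $\hat e_s$}. On the
right of~\eqref{eq: intro}, this removes the pairings which join those endpoints. The remaining
products are still linearly independent, so the boundary visit probability can be read off as a
coefficient. On the left, it removes exactly the entries which are singular in the scaling limit,
and leaves two nearly equal rows for each visit. Subtracting these rows gives the exponent $3$.
The limiting Pfaffian solves the PDEs for all values of the variables $t_s$, so we never need a
formula for the coefficient. Finally, positivity follows from monotonicity in the domain.

Several other ingredients are borrowed, although we include their proofs. Cutting the path at the
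visited edges is the idea of~\cite{KKP}. The linear independence is a classical fact of invariant
theory~\cite{RTW}, see also~\cite{HMSV}. Our verification of the PDEs extends the observation that
Fomin's determinants solve the second order equations~\cite{Dub06}, which is proved in~\cite{KKP}
by finding a repeated row. In physical terms, it is a null vector computation for symplectic
fermions~\cite{Kausch}. Monotonicity in the domain is familiar from~\cite{KL}, and it is used
in~\cite{KKP} to bound connectivity probabilities from below.

\subsection{Organization of the article}

Section~\ref{sec: combinatorics} contains two short lemmas on link patterns.
Section~\ref{sec: LERW} derives the Pfaffian formula for the discrete model and takes its scaling
limit. The PDEs and positivity are proved in Section~\ref{sec: PDEs}, which ends with the proof of
the theorem. Appendix~\ref{app} works out the cases of one and two visits.

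\section{Combinatorics of link patterns}\label{sec: combinatorics}

In this section we fix the notation for pairings and construct the linear functional which selects
the order of visits.

\subsection{Link patterns and their polynomials}

A \emph{chamber} is a connected component of the set of $\bx \in \bR^{n+2}$ with distinct
coordinates. Fix a chamber, put $N = n+1$, and consider the $2N$ indices
\[
I = \{ 0, \; 1, 1', \; 2, 2', \; \ldots, \; n, n', \; n+1 \} .
\]
For $a \in I$, let $\bar a \in \{0, \ldots, n+1\}$ be $a$ without its prime. Let $\eps_a = 1$ if $a$
is primed and $\eps_a = 0$ otherwise. Order $I$ by increasing $x_{\bar a}$, with $s$ immediately
before $s'$, and denote this order by $\prec$.

A \emph{pairing} is a partition of $I$ into $N$ pairs, called links. Its sign $\sgn(\alpha)$ is the
sign, relative to $\prec$, of the listing of $I$ link by link with each left endpoint first. The
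Pfaffian of an antisymmetric matrix is
\[
\Pf M = \sum_\alpha \sgn(\alpha) \prod_{\{a \prec b\} \in \alpha} M_{ab} ,
\qquad \text{and} \qquad \Pf(T M T^{\top}) = \det T \, \Pf M .
\]
A pairing is \emph{non-crossing} if it has no links $\{a,c\}$ and $\{b,d\}$ with
$a \prec b \prec c \prec d$. Such pairings have sign $+1$. By a \emph{link pattern} we mean a
non-crossing pairing with no link of the form $\{s,s'\}$, and $\LP$ denotes the set of link
patterns. To any pairing we attach a polynomial in $\bt = (t_0, \ldots, t_{n+1})$,
\[
P_\alpha(\bt) = \prod_{\{a \prec b\} \in \alpha} (t_{\bar b} - t_{\bar a}) .
\]

\begin{lem}\label{lem: independence}
The polynomials $P_\alpha$, for $\alpha \in \LP$, are linearly independent.
\end{lem}
\begin{proof}
Order monomials lexicographically, giving priority to the variables that come later in $\prec$. The
leading monomial of $P_\alpha$ is the product of $t_{\bar b}$ over the right endpoints $b$ of the
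links. If exactly one of $s, s'$ is a right endpoint, then it is $s$, because in a non-crossing
pairing a left endpoint immediately followed by a right endpoint is linked to it. The leading
monomial therefore determines the set of right endpoints. This set determines $\alpha$, by matching
parentheses. Hence the leading monomials are distinct.
\end{proof}

\subsection{The link pattern of a visit order}

A pairing is a \emph{chain} if for each $k = 0, \ldots, n$ it has a link $\{a,b\}$ with $\bar a = k$
and $\bar b = k+1$. We call the chamber \emph{planar} if the labels $j$ of the points $x_j$ increase
along both arcs of $\bR \cup \{\infty\}$ from $x_0$ to $x_{n+1}$. These are the boundary visit
orders of~\cite{KKP}.

\begin{lem}\label{lem: chain}
In a planar chamber exactly one chain is non-crossing. In any other chamber none is.
\end{lem}
\begin{proof}
All chains have the same polynomial, so at most one is non-crossing by
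Lemma~\ref{lem: independence}. In a planar chamber, place the point $k$ at abscissa $k$ on the circle
with diameter $[0,n+1]$, on the lower or upper half according to its arc. This respects the cyclic
order. The chords from $k$ to $k+1$ lie in different vertical strips, and separating the two chords
at each $s$ gives a non-crossing chain.

Conversely, draw a non-crossing chain in a disc and join each $s$ to $s'$, to get a simple curve.
For $1 \leq k < l \leq n$, its parts from $0$ to $k$ and from $l$ to $n+1$ are disjoint. So these
points cannot appear along one arc in the order $0, l, k, n+1$.
\end{proof}

In a planar chamber, let $\chi \in \LP$ be the non-crossing chain. By
Lemma~\ref{lem: independence}, we can fix a linear functional $\ell$ on $\bR[\bt]$ such that
\begin{equation}\label{eq: ell}
\ell(P_\chi) = 1 \qquad \text{and} \qquad
\ell(P_\alpha) = 0 \quad \text{for } \alpha \in \LP \setminus \{\chi\} .
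\end{equation}
In the other chambers, put $\ell = 0$. Note that $\ell$ depends only on the chamber.

\section{Loop-erased random walks}\label{sec: LERW}

We now express the boundary visit probability through a Pfaffian, in
Proposition~\ref{prop: discrete}, and find its limit, in Proposition~\ref{prop: limit}. Fix a marked
domain and a conformal map $\phi$ as in Section~\ref{sec: setup}, and work in the chamber of
$\bx = (\phi(p_j))_j$.

Every compact subset of $\Lambda$ lies in $\Lambda^\delta$ for small $\delta$. Indeed, it lies in a
connected compact subset with more than half of the area of $\Lambda$, and that set is eventually
covered by a single component, necessarily the largest one. Consequently, in a fixed small disc
around each $p_j$, the set $V^\delta$ is a lattice half-plane for small $\delta$. We always take
$\delta$ small.

Let $v_0$ and $v_{n+1}$ be the interior endpoints of $\ein$ and $\eout$, and let $v_s, v_{s'}$ be
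the endpoints of $\hat e_s$ in counterclockwise order. The vertices $v_a$, for $a \in I$, are
distinct, and $\prec$ lists them counterclockwise.

\subsection{Weights of loop-erased paths}

We first recall the law of the LERW, cf.~\cite[Chapter~9]{LL}. For a finite set
$V \subset \delta\bZ^2$, let $\Delta_V$ be four times the identity minus the adjacency matrix of $V$.
Its inverse is the Green's function
\[
G_V(u,v) = \sum_{\eta \colon u \to v} 4^{-|\eta|} ,
\]
where $\eta$ runs over the walks in $V$, and $|\eta|$ is the number of steps plus one. For a subset
$S = \{z_1, \ldots, z_k\}$ of $V$, define
\begin{equation}\label{eq: weight}
W_V(S) = \frac{\det \Delta_{V \setminus S}}{\det \Delta_V}
= \prod_{i=1}^k G_{V \setminus \{z_1, \ldots, z_{i-1}\}}(z_i, z_i) .
\end{equation}
The second equality is Cramer's rule. It shows that $W_V(S)$ is positive and non-decreasing in $V$.
We drop the subscript when $V = V^\delta$.

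For a walk $\eta$ from $v_0$ to $v_{n+1}$ in $V^\delta$, the simple random walk follows $\eta$ and
then $\eout$ with probability $4^{-|\eta|}$. Let $\gamma = (z_1, \ldots, z_k)$ be a simple path from
$v_0$ to $v_{n+1}$. Cutting after the last visits to $z_1, z_2, \ldots$ identifies the walks with
loop-erasure $\gamma$ with the sequences of $k$ closed walks, the $i$-th based at $z_i$ and avoiding
$z_1, \ldots, z_{i-1}$. Omitting the final edge $\eout$ from $\lambda^\delta$, we get
\begin{equation}\label{eq: law}
\PR[\lambda^\delta = \gamma] = \frac{W(\gamma)}{G(v_0, v_{n+1})} .
\end{equation}

For a pairing $\alpha$, set
\[
Z_\alpha = \sum W(\gamma_1 \cup \cdots \cup \gamma_N) ,
\]
where the sum runs over the systems of vertex-disjoint simple paths in $V^\delta$ with one path
joining $v_a$ and $v_b$ for each link $\{a,b\} \in \alpha$. Short normal segments at the endpoints
extend these paths to disjoint crosscuts of $\Lambda$. Thus $Z_\alpha = 0$ unless $\alpha$ is
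non-crossing.

\subsection{Fomin's formula}

The following is the formula of~\cite{Fomin}, see also~\cite{CIM}, written with the
weights~\eqref{eq: weight}.

\begin{lem}\label{lem: Fomin}
Enumerate $I$ as $a_1, \ldots, a_N, b_1, \ldots, b_N$ in any way. For a permutation
$\sigma \in \mathfrak{S}_N$, let $\alpha(\sigma)$ be the pairing with the links
$\{a_k, b_{\sigma(k)}\}$. Then
\[
\det \big( G(v_{a_k}, v_{b_l}) \big)_{k,l=1}^N
= \sum_{\sigma \in \mathfrak{S}_N} \sgn(\sigma) \, Z_{\alpha(\sigma)} .
\]
\end{lem}
\begin{proof}
Add a directed edge from $v_{b_k}$ to $v_{a_k}$ for each $k$, and let $E$ be the adjacency matrix of
the new edges. The identity $\det(1 - XY) = \det(1 - YX)$ gives
\[
\frac{\det(\Delta - zE)}{\det \Delta}
= \det \Big( 1 - z \, \big( G(v_{a_k}, v_{b_l}) \big)_{k,l=1}^N \Big) .
\]
Compare the coefficients of $z^N$. The permutation expansion of $\det(\Delta - zE)$ is a sum over
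collections of disjoint directed cycles, with a factor $-1$ for each cycle, $z$ for each new edge
used, and $4$ for each uncovered vertex. When all new edges are used, the cycles through them
consist of these edges and of disjoint simple paths from $v_{a_k}$ to $v_{b_{\sigma(k)}}$, for some
$\sigma$. There is one such cycle for each cycle of $\sigma$, so they contribute
$(-1)^N \sgn(\sigma)$. The sum over the remaining cycles is $\det \Delta_{V^\delta \setminus S}$,
where $S$ is the vertex set of the paths. The coefficient on the left is therefore
$(-1)^N \sum_\sigma \sgn(\sigma) Z_{\alpha(\sigma)}$, and the one on the right is $(-1)^N$ times the
determinant in the statement.
\end{proof}

\subsection{Solution of the boundary visit probabilities}

Define the polynomial
\[
\Pi^\delta(\bt) = \Pf \big( (t_{\bar b} - t_{\bar a}) \, G(v_a, v_b) \big)_{a,b \in I} .
\]

\begin{prop}\label{prop: discrete}
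We have $\Pi^\delta = \sum_{\alpha \in \LP} Z_\alpha P_\alpha$, and
\begin{equation}\label{eq: discrete}
\PR\big[ \lambda^\delta \text{ uses } \hat e_1, \ldots, \hat e_n \text{ in this order} \big]
= \frac{\ell(\Pi^\delta)}{G(v_0, v_{n+1})} .
\end{equation}
\end{prop}
\begin{proof}
First give each $a \in I$ its own variable $t_a$, and put
$Q_\alpha = \sgn(\alpha) \prod_{\{a \prec b\} \in \alpha} (t_b - t_a)$. We claim that
\[
\sum_\alpha Q_\alpha \prod_{\{a,b\} \in \alpha} G(v_a, v_b) = \sum_\alpha Q_\alpha \, Z_\alpha ,
\]
where both sums run over all pairings. Only monomials $t_{b_1} \cdots t_{b_N}$ with distinct indices
occur. Fix one, and call the other indices $a_1, \ldots, a_N$. Its coefficient in $Q_\alpha$ is zero
unless $\alpha = \alpha(\sigma)$ for some $\sigma$. In that case it is the sign of the listing
$(a_1, b_{\sigma(1)}, \ldots, a_N, b_{\sigma(N)})$, which is $\sgn(\sigma)$ times a sign independent
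of $\sigma$. So the claim is Lemma~\ref{lem: Fomin}. Now set $t_{s'} = t_s$ for all $s$. The left
side becomes $\Pi^\delta$, and on the right only link patterns survive. This proves the first
assertion.

Deleting $\hat e_1, \ldots, \hat e_n$ is a bijection from the simple paths from $v_0$ to $v_{n+1}$
which use these edges in order, onto the systems of disjoint paths whose pairing is a chain. It
preserves the vertex set, and hence the weight $W$. By~\eqref{eq: law} and Lemma~\ref{lem: chain},
the probability is $Z_\chi / G(v_0, v_{n+1})$ in a planar chamber and zero otherwise. In both cases
this is~\eqref{eq: discrete}.
\end{proof}

\subsection{Scaling limits}\label{sec: limits}

Let $\sK(x,y) = (x-y)^{-2}$, and write $\partial_1, \partial_2$ for the derivatives of a kernel in
its two arguments. For $a, b \in I$, put
\[
K_{ab} = \big( \partial_1^{\eps_a} \partial_2^{\eps_b} \sK \big)(x_{\bar a}, x_{\bar b})
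\quad \text{if } \bar a \neq \bar b ,
\qquad \qquad K_{ab} = 0 \quad \text{if } \bar a = \bar b ,
\]
and define
\begin{equation}\label{eq: zeta}
\Pi(\bx; \bt) = \Pf \big( (t_{\bar b} - t_{\bar a}) \, K_{ab} \big)_{a,b \in I} ,
\qquad \qquad \zeta(\bx) = \ell \big( \Pi(\bx; \,\cdot\,) \big) .
\end{equation}
On each chamber, $\zeta$ is a rational function. We can now state the theorem in its refined form,
in which the restrictions of $\zeta$ to planar chambers are the amplitudes $\zeta_\omega$
of~\cite{KKP}.

\begin{thm}\label{thm: main}
In the setting of Section~\ref{sec: setup}, let $\phi \colon \Lambda \to \bH$ be any conformal map
with all $x_j = \phi(p_j)$ finite. Then
\[
\delta^{-3n} \, \PR\big[ \lambda^\delta \text{ uses } \hat e_1, \ldots, \hat e_n
 \text{ in this order} \big]
\; \underset{\delta \to 0}{\longrightarrow} \;
\frac{1}{\pi^n} \prod_{s=1}^n |\phi'(p_s)|^3 \times \frac{\zeta(\bx)}{(x_{n+1} - x_0)^{-2}} .
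\]
The function $\zeta$ solves \eqref{eq: second}--\eqref{eq: third}, and it is strictly positive on
every planar chamber. On the other chambers $\zeta = 0$, and the probability is zero for all small
$\delta$.
\end{thm}

The proof is completed in Section~\ref{sec: conclusion}. Here we treat the convergence. Let
\[
g_\Lambda(u,v) = \frac{1}{2\pi} \log
\bigg| \frac{\phi(u) - \overline{\phi(v)}}{\phi(u) - \phi(v)} \bigg|
\]
be the Green's function of $\Lambda$. We use the following two standard facts,
see~\cite[Corollaries~2.9 and~3.11]{CS}.
\begin{itemize}
\item[(H1)] A discrete harmonic function bounded by $M$ in a disc of radius $r$ has difference
quotients bounded by $CM/r$ in the concentric disc of radius $r/2$, where $C$ is an absolute
constant.
\item[(H2)] As $\delta \to 0$, we have $G_{V^\delta} \to g_\Lambda$ uniformly on compact subsets of
$\{(u,v) \in \Lambda^2 : u \neq v\}$.
\end{itemize}
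On straight parts of the boundary, the normal derivative of $g_\Lambda$ in both variables is
\[
\sK_\Lambda(p,q) = \frac{1}{\pi} \, |\phi'(p)| \, |\phi'(q)| \, \sK\big(\phi(p), \phi(q)\big) .
\]
Derivatives of $\sK_\Lambda$ are taken in counterclockwise arc length. For a function $f$ on the
vertices, put $D_a f = f(v_a)$ if $a$ is unprimed, and $D_{s'} f = (f(v_{s'}) - f(v_s))/\delta$. Let
$G_{ab}$ be the result of applying $D_a$ to the first and $D_b$ to the second variable of $G$.

\begin{lem}\label{lem: kernel}
If $\bar a \neq \bar b$, then
$\delta^{-2} G_{ab} \to
\big( \partial_1^{\eps_a} \partial_2^{\eps_b} \sK_\Lambda \big)(p_{\bar a}, p_{\bar b})$
as $\delta \to 0$.
\end{lem}
\begin{proof}
Consider $G(u,v)$ for $u$ and $v$ in small discs around $p_{\bar a}$ and $p_{\bar b}$ with disjoint
closures. It is bounded uniformly in $\delta$, since it is dominated by the discrete Green's
function of a large square containing $\overline{\Lambda}$, to which (H2) applies. Extend it in each
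variable by zero on the row of boundary vertices, and by odd reflection across that row. The
extension is discrete harmonic in each variable, and so are its difference quotients. By repeated
use of (H1), the difference quotients of every order are locally bounded, uniformly in $\delta$.

By the Arzel\`a--Ascoli theorem, along subsequences, the extension and its difference quotients
converge locally uniformly to a smooth function and its derivatives. By (H2), this function is the
odd extension of $g_\Lambda$, so no subsequence is needed. Since $G$ vanishes on the boundary rows,
$\delta^{-2} G_{ab}$ is one of these difference quotients: it has one normal difference in each
variable, and $\eps_a$ and $\eps_b$ tangential ones.
\end{proof}

\begin{prop}\label{prop: limit}
Coefficientwise in $\bt$, we have
\[
\delta^{-3n-2} \, \Pi^\delta(\bt) \; \underset{\delta \to 0}{\longrightarrow} \;
\pi^{-n-1} \prod_{j=0}^{n+1} |\phi'(p_j)|^{h_j} \times \Pi(\bx; \bt) .
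\]
\end{prop}
\begin{proof}
For each $s$, subtract row and column $s$ from row and column $s'$, and take out a factor $\delta$.
Both indices carry the same variable $t_s$, and $3n+2 = n + 2N$, so
\[
\delta^{-3n-2} \, \Pi^\delta(\bt)
= \Pf \big( (t_{\bar b} - t_{\bar a}) \, \delta^{-2} G_{ab} \big)_{a,b \in I} .
\]
The entries with $\bar a = \bar b$ are zero, and the others converge by Lemma~\ref{lem: kernel}. The
tangential derivative of $|\phi'| \, (f \circ \phi)$ is $|\phi'|^2 \, (f' \circ \phi)$ plus
$f \circ \phi$ times a factor independent of $f$. Hence the limit matrix is
$\pi^{-1} T M T^{\top}$, where $M$ is the matrix in~\eqref{eq: zeta}, and $T$ has the diagonal
entries $|\phi'(p_{\bar a})|^{1 + \eps_a}$ and other non-zero entries only at the positions $(s',s)$.
Its Pfaffian is $\pi^{-N} \det T \, \Pf M$, as asserted.
\end{proof}

\section{Third order PDEs and positivity}\label{sec: PDEs}

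It remains to study the rational function $\zeta$. We prove the PDEs in
Section~\ref{sec: PDE proof} and positivity in Section~\ref{sec: positivity}. The two arguments are
independent of each other.

\subsection{Partial differential equations}\label{sec: PDE proof}

\begin{prop}\label{prop: PDE}
For every $\bt$, the function $\Pi(\,\cdot\,; \bt)$ solves \eqref{eq: second}--\eqref{eq: third}.
Hence so does $\zeta$.
\end{prop}
\begin{proof}
Fix $j$, write $x = x_j$, and let $J = \{a \in I : \bar a \neq j\}$.

\textbf{Step 1: the Pfaffian in exterior algebra.}
Give each $a \in J$ its own real variable $y_a$ near $x_{\bar a}$, and an anticommuting generator
$\theta_a$. Write $[X]$ for the coefficient of $\prod_{a \in J} \theta_a$ in $X$. Put
\[
u_k = \sum_{a \in J} \frac{t_{\bar a} - t_j}{(y_a - x)^k} \, \theta_a , \qquad
w_k = \sum_{a \in J} \frac{\theta_a}{(y_a - x)^k} , \qquad
\Omega = \frac12 \sum_{\substack{a,b \in J \\ \bar a \neq \bar b}}
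 \frac{t_{\bar b} - t_{\bar a}}{(y_a - y_b)^2} \, \theta_a \theta_b .
\]
Thus $\partial_x u_k = k \, u_{k+1}$ and $\partial_x \Omega = 0$. Let $U = u_2$ if
$j \in \{0, n+1\}$ and $U = u_2 u_3$ otherwise, and set $F = [U e^\Omega]$. Let $\rho$ be the
operation of differentiating once in each $y_{s'}$ with $s' \in J$, and then setting
$y_a = x_{\bar a}$ for all $a \in J$.

The Pfaffian of a matrix $M$ is the top coefficient of
$\exp(\frac12 \sum M_{ab} \theta_a \theta_b)$. Before $\rho$ is applied, the exponent for the matrix
in~\eqref{eq: zeta} is $\theta_j u_2 + \Omega$ in the first case, and
$\theta_j u_2 + 2 \theta_{j'} u_3 + \Omega$ in the second. Each $y_a$ occurs in just one factor of
each term of the Pfaffian. Therefore $\Pi = \pm \rho F$ or $\Pi = \pm 2 \rho F$, respectively.

\textbf{Step 2: the operators as derivations.}
For $m = 2, 3$, put $\xi(y) = (y - x)^{1-m}$. Let $L_m$ be the even derivation which acts on
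functions as $-\sum_{a \in J} \xi(y_a) \partial_{y_a}$, and on the generators by
$L_m \theta_a = -\xi'(y_a) \theta_a$. On top coefficients it acts as the operator
\[
\widetilde L_m = -\sum_{a \in J} \big( \xi(y_a) \partial_{y_a} + \xi'(y_a) \big) ,
\qquad \text{that is,} \qquad [L_m X] = \widetilde L_m [X] .
\]
Suppose that $f = f_0 \prod_{s' \in J} (y_{s'} - y_s)$ with $f_0$ smooth, so that $\rho f$ is the
value of $f_0$ at $y_a = x_{\bar a}$. Moving $\widetilde L_m$ past the factor $y_{s'} - y_s$ adds to
it the term $-(\xi(y_{s'}) - \xi(y_s))/(y_{s'} - y_s)$, which equals $-\xi'(x_s)$ on the diagonal.
The point $x_s$ thus gets the weight $1 + 1 + 1 = h_s$, and
\begin{equation}\label{eq: intertwine}
\rho \, \widetilde L_m f = \sL^{(j)}_{-m} \, \rho f .
\end{equation}

The rational function $F$ has no pole at $y_{s'} = y_s$. It vanishes there, because $U$ and $\Omega$
then contain $\theta_s$ and $\theta_{s'}$ only through their sum. So~\eqref{eq: intertwine} applies
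to $F$ and to $\partial_x F$. Since $\rho$ also commutes with $\partial_x$, it suffices to show that
\begin{equation}\label{eq: goal}
(\partial_x^2 - 2 L_2) \big( u_2 \, e^\Omega \big) = 0
\qquad \text{and} \qquad
(\partial_x^3 - 8 L_2 \partial_x + 12 L_3) \big( u_2 u_3 \, e^\Omega \big) = 0 .
\end{equation}

\textbf{Step 3: the computation.}
Write $p = y_a - x$ and $q = y_b - x$. Direct differentiation gives
\[
L_2 \frac{\theta_a \theta_b}{(p-q)^2} = \frac{\theta_a \theta_b}{p^2 q^2} ,
\qquad \qquad
L_3 \frac{\theta_a \theta_b}{(p-q)^2}
 = \Big( \frac{2}{p^2 q^3} + \frac{2}{p^3 q^2} \Big) \theta_a \theta_b .
\]
When these are summed, the terms with $\bar a = \bar b$ may be included, as their coefficient
$t_{\bar b} - t_{\bar a}$ is zero. The sums then factorize:
\[
L_2 \Omega = w_2 u_2 , \qquad \qquad L_3 \Omega = 2 \, (w_2 u_3 + w_3 u_2) .
\]
Since $u_k^2 = 0$, we get $u_2 \, L_2 \Omega = 0$ and $u_2 u_3 \, L_3 \Omega = 0$. Also
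$\partial_x (u_2 u_3) = 3 u_2 u_4$ contains the factor $u_2$. Hence $e^\Omega$ behaves as a constant
in~\eqref{eq: goal}, and we only need the rules
\[
\partial_x u_k = k \, u_{k+1} , \qquad \qquad L_m u_k = (k + m - 1) \, u_{k+m} .
\]
They give $\partial_x^2 u_2 = 6 u_4 = 2 L_2 u_2$, which is the first identity, and
\begin{align*}
\partial_x^3 (u_2 u_3) &= 60 \, u_2 u_6 + 48 \, u_3 u_5 , \\
L_2 \partial_x (u_2 u_3) &= 15 \, u_2 u_6 , \\
L_3 (u_2 u_3) &= 5 \, u_2 u_6 - 4 \, u_3 u_5 .
\end{align*}
The combination of these three lines with the coefficients $1, -8, 12$ is zero, which is the second
identity. Finally, $\zeta$ is a fixed linear combination of the coefficients of $\Pi$ in $\bt$.
\end{proof}

\subsection{Positivity}\label{sec: positivity}

Fix a planar chamber. We first show that $\zeta$ does not vanish identically, and then that it
cannot vanish anywhere.

\begin{lem}\label{lem: nonzero}
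The rational function which gives $\zeta$ on this chamber is not zero.
\end{lem}
\begin{proof}
This function is $\sum_\alpha \sgn(\alpha) \, \ell(P_\alpha) \prod_{\{a,b\} \in \alpha} K_{ab}$,
summed over all pairings with no link $\{s,s'\}$. We may evaluate it outside the chamber, so put
$x_k = R^k$ and let $R \to \infty$. Each $K_{ab}$ in the sum is a non-zero constant times
$(x_{\bar a} - x_{\bar b})^{-2 - \eps_a - \eps_b}$. The product for $\alpha$ thus has the exact order
$R^{-d(\alpha)}$, where
\[
d(\alpha) = \sum_{\{a,b\} \in \alpha} (2 + \eps_a + \eps_b) \max(\bar a, \bar b)
\; \geq \; \sum_{\{a,b\} \in \alpha}
 \big( \bar a + \bar b + 1 + \eps_a \bar a + \eps_b \bar b \big) .
\]
The right side does not depend on $\alpha$. Equality holds if and only if every link joins two
consecutive labels, and its endpoint with the smaller label is unprimed. Then each $s'$ is linked
to the unprimed index $s-1$, so equality holds exactly for the pairing
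\[
\{0,1'\}, \; \{1,2'\}, \; \ldots, \; \{n-1,n'\}, \; \{n,n+1\} .
\]
This is a chain, so $\ell(P_\alpha) = \ell(P_\chi) = 1$. Its term dominates the sum.
\end{proof}

\begin{prop}\label{prop: positive}
We have $\zeta(\bx) > 0$ for every $\bx$ in a planar chamber.
\end{prop}
\begin{proof}
Every $\bx$ comes from a marked domain: take an axis-parallel square $\Lambda$, choose $\phi$ so that
no corner is mapped to any $x_j$, and put $p_j = \phi^{-1}(x_j)$. By
Propositions~\ref{prop: discrete} and~\ref{prop: limit},
\begin{equation}\label{eq: Z limit}
\delta^{-3n-2} \, Z_\chi \; \longrightarrow \;
\pi^{-n-1} \prod_j |\phi'(p_j)|^{h_j} \times \zeta(\bx) .
\end{equation}
In particular, $\zeta \geq 0$ on the chamber.

Take $c \in \bR \setminus \{x_0, \ldots, x_{n+1}\}$ and a small $r > 0$. The function
$\psi_r(z) = z + r/(z-c)$ maps $H_r = \{z \in \bH : |z - c|^2 > r\}$ conformally onto $\bH$, and it
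preserves the order of the points $x_j$. The Jordan domain $\phi^{-1}(H_r) \subset \Lambda$ agrees
with $\Lambda$ near the marked points. For small $\delta$, its grid approximation is contained in
that of $\Lambda$ and has the same vertices $v_a$. Shrinking the vertex set removes path systems and
does not increase the weights~\eqref{eq: weight}, so it does not increase $Z_\chi$.
Applying~\eqref{eq: Z limit} to both domains, with the maps $\psi_r \circ \phi$ and $\phi$, we get
\begin{equation}\label{eq: monotone}
0 \; \leq \; \prod_j |\psi_r'(x_j)|^{h_j} \times
\zeta\big( \psi_r(x_0), \ldots, \psi_r(x_{n+1}) \big) \; \leq \; \zeta(\bx) .
\end{equation}

Let $\mathcal{N}$ be the zero set of $\zeta$ in the chamber. If $\bx \in \mathcal{N}$, then
$(\psi_r(x_j))_j \in \mathcal{N}$ for all small $r$, by~\eqref{eq: monotone}. For any smooth function
$f$ vanishing on $\mathcal{N}$, differentiation at $r = 0$ therefore gives
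\[
\sum_j \frac{\partial_{x_j} f(\bx)}{x_j - c} = 0 .
\]
This holds for all $c \notin \{x_0, \ldots, x_{n+1}\}$, so each $\partial_{x_j} f(\bx)$ is zero. In
other words, the partial derivatives of $f$ also vanish on $\mathcal{N}$. By induction, all
derivatives of $\zeta$ vanish on $\mathcal{N}$. A non-zero rational function cannot vanish to
infinite order at a point, so $\mathcal{N}$ is empty by Lemma~\ref{lem: nonzero}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}\label{sec: conclusion}

In~\eqref{eq: discrete}, apply Proposition~\ref{prop: limit} to the numerator. For the denominator,
Lemma~\ref{lem: kernel} gives
\[
\delta^{-2} \, G(v_0, v_{n+1}) \; \longrightarrow \;
\pi^{-1} \, |\phi'(p_0)| \, |\phi'(p_{n+1})| \, (x_{n+1} - x_0)^{-2} .
\]
The quotient has the asserted limit. The PDEs are Proposition~\ref{prop: PDE}, and positivity is
Proposition~\ref{prop: positive}. In a chamber which is not planar, $\ell = 0$, so both $\zeta$ and
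the probability~\eqref{eq: discrete} vanish. This proves Theorem~\ref{thm: main}.

Summing over the orders of visits gives the limit stated in the introduction, with
\[
\ztot(\bx) = \pi^{-n} \sum_{\sigma \in \mathfrak{S}_n}
\zeta(x_0, x_{\sigma(1)}, \ldots, x_{\sigma(n)}, x_{n+1}) .
\]
The system \eqref{eq: second}--\eqref{eq: third} is invariant under permutations of
$x_1, \ldots, x_n$, so $\ztot$ solves it. All terms are non-negative. At least one is positive,
because the points can be relabeled so that the labels increase along both arcs. \qed

\begin{rem}
Proposition~\ref{prop: discrete} holds on other planar graphs with the same proof, after the
number $4$ is replaced by the degrees of the vertices. The PDEs and positivity concern only the
function $\zeta$. As in~\cite{KKP}, the theorem therefore extends to any approximation of $\Lambda$
for which the conclusion of Lemma~\ref{lem: kernel} holds.
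\end{rem}

\appendix

\section{Examples}\label{app}

We spell out formula~\eqref{eq: zeta} in the smallest cases.

\subsection{One visit}

For $x_0 < x_1 < x_2$ there is just one link pattern, and
\[
\Pi = (t_1 - t_0)(t_2 - t_1) \, \big( K_{01} K_{1'2} - K_{01'} K_{12} \big) ,
\qquad \text{so} \qquad
\zeta(\bx) = \frac{2 \, (x_2 - x_0)}{(x_1 - x_0)^3 \, (x_2 - x_1)^3} .
\]
This agrees with~\cite[Appendix~A]{KKP}.

\subsection{Two visits}

For visits on the same side, take $x_0 < x_1 < x_2 < x_3$. There are two link patterns, with the
polynomials
\[
P_\chi = (t_1 - t_0)(t_2 - t_1)(t_3 - t_2) \qquad \text{and} \qquad (t_3 - t_0)(t_2 - t_1)^2 .
\]
At $\bt = (0,1,2,0)$ they take the values $-2$ and $0$, so
$\zeta(\bx) = -\frac12 \, \Pi(\bx; 0,1,2,0)$.

For visits on opposite sides, take $x_0 < x_1 < x_3 < x_2$. The polynomials are now
\[
P_\chi = (t_1 - t_0)(t_2 - t_1)(t_2 - t_3) \qquad \text{and} \qquad
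(t_2 - t_0)(t_2 - t_1)(t_3 - t_1) ,
\]
so $\zeta(\bx) = \Pi(\bx; 0,1,0,1)$. Up to sign, this is the $3 \times 3$ determinant of the entries
$K_{ab}$ with $a \in \{0,2,2'\}$ and $b \in \{1,1',3\}$.

\end{document}
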